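\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Pc}{{\mathcal P}_+^\uparrow}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}\ }
\newcommand{\pf}[1][Proof]{\medskip\noindent\textit{#1:}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Topological charges in the universal C*-algebra\\ of the electromagnetic field}
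\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.}
Commutators of spacelike separated generators of the universal C*-algebra of the electromagnetic field are central, and their values are called topological charges. For test functions of arbitrary support, such a commutator is shown to be trivial if and only if each function has a co-primitive which is spacelike to the other function. For linear fields the commutator is a fixed central element times a linking form; for a single linear field it vanishes. A charge is carried by a pure, Poincar\'e invariant state if and only if it is itself invariant. This settles a problem of Buchholz, Ciolli, Ruzzi and Vasselli. Non-trivial charges occur in strongly regular vacuum states, but some invariant charges occur in no vacuum state.\\[2mm]
{\bf Mathematics Subject Classification.} 81T05, 81V10, 46L30\\[2mm]
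{\bf Keywords.} electromagnetic field, local algebras, topological charges, linking numbers, invariant states
}

\section{Introduction}

The homogeneous Maxwell equation allows one to replace the electromagnetic field by an intrinsic vector potential, defined on test functions with vanishing divergence. The locality properties of this potential are delicate, because spacelike separated loops need not bound spacelike separated surfaces, cf.\ \cite{Ro}. Buchholz, Ciolli, Ruzzi and Vasselli proved that its commutators at spacelike distances are always central, and they built this fact into a universal C*-algebra $\fV$ \cite{I}, cf.\ also \cite{III}. They interpreted the values of the commutators as topological charges and asked whether a non-trivial charge can be carried by a pure, Poincar\'e invariant state \cite[Sec.\ 3.4]{I}.

Later work has concentrated on loops. In regular irreducible representations with a linear potential, the commutators vanish for supports in loop-shaped regions \cite[Sec.\ 3]{II}. For two linear fields smeared around spatial loops, they are proportional to the linking number \cite[Prop.\ 3.3]{Link}, cf.\ also \cite{Ro,AsCo,BeCaMa}. Vacuum states with non-trivial charges were constructed in \cite[Secs.\ 4, 5]{II}, but on a larger algebra, in which additivity and locality are imposed only for supports separated by wedges. We know of no earlier solution of the problem for $\fV$ itself, and of no earlier criterion deciding which commutators in $\fV$ are trivial.

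In this article we remove all restrictions on the supports and work with the original algebra. We determine exactly which commutators in $\fV$ are trivial (Theorem 1). For linear fields we compute all of them (Theorem 2); for a single field, ``central'' in the result of \cite{I} can be replaced by ``zero''. We then show that a charge is carried by a pure invariant state precisely if it is invariant (Theorem 3). There are non-trivial invariant charges, even in strongly regular vacuum states (Theorem 4). Finally, Theorem 3 becomes false if one asks for a vacuum state (Theorem 5).

Let us fix our notation. $\Cc_1$ is the space of real, compactly supported, co-closed vector valued test functions on Minkowski space $\RR^4$. By means of the Hodge operator we regard its elements as closed three-forms. The co-primitives of $g\in\Cc_1$ then become \emph{primitives}, that is, compactly supported two-forms $f$ with $df=g$. By Poincar\'e's lemma, $g$ has a primitive in every open convex set containing its support. The Poincar\'e group $\Pc$ acts by push-forward, $g\mapsto g_P$. The symbol $\perp$ denotes spacelike separation; applied to a form, it refers to the support. We write
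$$
g\bowtie h \quad\text{if $g$ and $h$ have primitives $f$ and $k$ with } f\perp k\,.
$$
Double cones are closed. Distances are Euclidean and refer to a fixed Lorentz frame, and $\pr(x_0,\bx)\doteq\bx$.

Integrating a compactly supported form $f$ over time gives a form $\overline f$ on $\RR^3$ whose degree is lower by one, and $\overline{df}=d\overline f$. We define the \emph{linking form} on $\Cc_1$ by
\begin{equation}
L(g,h)\doteq\int_{\RR^3}\overline f\wedge\overline h\,,\qquad df=g\,.
\end{equation}
By Stokes' theorem it is independent of $f$ and symmetric. For normalized loop functions it is the Gauss linking number of the projected loops. Spacelike separated sets have disjoint projections, so
\begin{equation}\label{Lzero}
L(g,h)=0\quad\text{if $g$ has a primitive } f\perp h\,.
\end{equation}

The next section treats the commutators in the abstract algebra. The third section deals with linear fields, invariant states and vacuum states. A summary follows, and the geometrical parts of the proofs are given in the appendix.

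\section{Commutators in the universal algebra}

The relations of \cite[Sec.\ 2]{I} imply $V(a,g)=V(1,ag)$, so we put $V(g)\doteq V(1,g)$. Let $\lfloor X,Y\rfloor\doteq XYX^{-1}Y^{-1}$ and $z(g,h)\doteq\lfloor V(g),V(h)\rfloor$. Then $\fV$ is the maximal C*-completion of the algebra of the group $\fG_0$ with generators $V(g)$, $g\in\Cc_1$, and relations
\begin{align}
& V(ag)V(bg)=V((a+b)g)\,, && a,b\in\RR\,,\label{r1}\\
& V(g)V(h)=V(g+h) && \text{if } g\bowtie h\,,\label{r2}\\
& z(g,h)\ \text{is central} && \text{if } g\perp h\,.\label{r3}
\end{align}
Every unitary representation of $\fG_0$ extends to $\fV$. The Poincar\'e group acts by $\alpha_P(V(g))=V(g_P)$. The commutators in \eqref{r3} generate a central subgroup $\fZ_0\subset\fG_0$ and an abelian C*-algebra $\fZ\subset\fV$. A \emph{charge} is a character $\zeta$ of $\fZ$. It is \emph{invariant} if $\zeta\circ\alpha_P=\zeta$ for all $P\in\Pc$, and it is \emph{carried} by the states which extend it.

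We need two facts which are proved in the appendix. The first is essentially contained in \cite{I}.
\begin{itemize}
\item[(P1)] If $h$ has support in a double cone $\Oc$ and $g\perp\Oc$, then $g\bowtie h$.
\item[(P2)] If $K_1\perp K_2$ are compact and $g$ has primitives $f_1\perp K_1$ and $f_2\perp K_2$, then it has a primitive $f\perp K_1\cup K_2$.
\end{itemize}

Several of our representations arise as follows. Let $\Xc$ be a real vector space with an antisymmetric bilinear form $\sigma$. Let $W$ be a Weyl system for it, that is, a family of unitaries with $W(x)W(y)=e^{i\sigma(x,y)/2}\,W(x+y)$. Such systems always exist.

\head{Lemma 1}
Let $\theta:\Cc_1\to\Xc$ satisfy $\theta(ag)=a\theta(g)$ for $a\in\RR$. Assume that $\theta(g+h)=\theta(g)+\theta(h)$ and $\sigma(\theta(g),\theta(h))=0$ whenever $g\bowtie h$. Then $V(g)\mapsto W(\theta(g))$ defines a representation of $\fV$ in which $z(g,h)$ has the value $e^{i\sigma(\theta(g),\theta(h))}$.

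\pf The assumptions give \eqref{r1} and \eqref{r2}. All commutators are scalars, which gives \eqref{r3}.\done

Non-linear maps $\theta$ can be obtained by recording the coefficient with which a given function occurs in $g$. Call a non-empty compact set $K$ \emph{causally connected} if it is not the union of two non-empty, spacelike separated compact sets. Given such a set and $s\in\Cc_1$ with $K\subset\supp s$, put
\begin{equation}\label{mult}
m(g)\doteq a\quad\text{if}\quad (g-as)\perp K\,,
\end{equation}
and $m(g)\doteq0$ if there is no such $a\in\RR$. There is at most one, since $K\subset\supp s$. If $\supp s$ is connected, we write $m_s$ for the functional belonging to $K=\supp s$.

\head{Lemma 2}
(i) One has $m(ag)=a\,m(g)$, and $m(g+h)=m(g)+m(h)$ if $g\perp h$. If $m(g)\neq0$, then $K\subset\supp g$.\\
(ii) If $m_s(g)\ne0$, then $\supp s$ is a connected component of $\supp g$. If also $m_t(g)\neq0$, then either $s\perp t$ or $s$ and $t$ are proportional.

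\pf (i) Homogeneity is clear. If $m(g)=a\neq0$, then $g=as$ near $K$, so $K\subset\supp g$. For $h\perp g$ it follows that $h\perp K$, whence $m(h)=0$ and $m(g+h)=a$. Conversely, let $g\perp h$ and $m(g+h)=a\neq0$. Then $K$ is covered by the supports of $g$ and $h$. Being causally connected, it lies in one of them, say that of $g$. So $h\perp K$ and $m(g)=a$. This proves additivity.

(ii) The support of $g$ is the union of the spacelike separated supports of $s$ and $g-m_s(g)s$. So $\supp s$ is a component which is spacelike to all other components. The same holds for $\supp t$. If the two components coincide, then $m_s(g)s=m_t(g)t$.\done

We can now decide which of the central commutators are trivial.

\head{Theorem 1}
Let $g_1,g_2\in\Cc_1$ and $g_1\perp g_2$.\\
(i) If $g_1$ has a primitive $f_1\perp g_2$ and $g_2$ has a primitive $f_2\perp g_1$, then $z(g_1,g_2)=1$.\\
(ii) Otherwise the spectrum of $z(g_1,g_2)$ is the whole unit circle. Each value is attained in an irreducible representation in which all groups $a\mapsto V(ag)$ are strongly continuous.

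\pf Part (i) is proved in the appendix. For (ii) we may assume that $g_2$ has no primitive spacelike to $\supp g_1$. Consider the compact sets $K\subset\supp g_1$ such that $g_2$ has no primitive spacelike to $K$. If a compactly supported form is spacelike to the intersection of a chain of compact sets, it is spacelike to one of them. By Zorn's lemma our family therefore has a minimal member $K$. It is non-empty, and it is causally connected by (P2). Define $m$ by \eqref{mult} with $s=g_1$. Then $m(g_1)=1$ and $m(g_2)=0$.

The function $g_2$ does not lie in the subspace $\{df: f\perp K\}$ of $\Cc_1$. So there is a linear functional $l$ which vanishes on this subspace and takes any prescribed value $l(g_2)\ne0$. Put $\theta(g)\doteq(m(g),l(g))\in\RR^2$, with the standard symplectic form. If $g\bowtie h$ and $m(g)\neq0$, then $K\subset\supp g$, so $l(h)=0$. The same holds with $g$ and $h$ interchanged. Hence Lemma 1 applies to the Schr\"odinger system on $L^2(\RR)$. The representation is irreducible because $\theta(g_1)$ and $\theta(g_2)$ span $\RR^2$, and $z(g_1,g_2)$ has the value $e^{il(g_2)}$.\done

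In part (i) the primitives $f_1$ and $f_2$ may intersect. This differs from the argument in \cite[Sec.\ 3.4]{I}, where commutativity is taken to require $g_1\bowtie g_2$. Consider, for example, normalized and sufficiently thin loop functions of two disjoint simple loops in the time zero plane. By \eqref{Lzero} and the causal Poincar\'e lemma of the appendix, case (i) holds exactly if the linking number is zero. So the generators attached to a Whitehead link commute, although its components do not bound disjoint surfaces.

\section{Representations}

\subsection{Linear fields}

Let $F_1,F_2$ be real linear maps from the two-forms of compact support into some associative algebra. We assume the homogeneous Maxwell equation, so that $F_j(f)$ depends only on $df$, and locality, $[F_j(f),F_l(k)]=0$ for $f\perp k$ and $j,l=1,2$. The intrinsic potentials are $A_j(df)\doteq F_j(f)$. No continuity, covariance or positivity is assumed.

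\head{Theorem 2}
There is an element $Z$, commuting with the fields $F_1$ and $F_2$, such that
\begin{equation}\label{linear}
[A_1(g),A_2(h)]=L(g,h)\,Z\qquad\text{for all } g,h\in\Cc_1 \text{ with } g\perp h\,.
\end{equation}
If $F_1=F_2$, then $Z=0$.

\pf The linking lemma in the appendix shows that every bilinear map on $\Cc_1$ which vanishes for $g\bowtie h$ is of the form $L(g,h)Z$ for $g\perp h$. This gives \eqref{linear}. Choose $g\perp h$ with $L(g,h)=1$. Translating this pair far into a spacelike direction does not change $L$, so $Z$ commutes with any given $F_j(f)$ by locality. If $F_1=F_2$, the commutator is antisymmetric in $g,h$ while $L$ is symmetric, so $Z=0$.\done

The last two arguments are those of \cite{I,II}; the new point is that \eqref{linear} holds for all supports. In particular, the central commutators found in the polynomial algebra of \cite{I} are all zero.

The linking lemma also applies to $(g,h)\mapsto L(g_P,h_P)$. On spacelike separated pairs this map is thus a multiple of $L$, and the factor is multiplicative in $P$. Since $\Pc$ equals its commutator subgroup,
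\begin{equation}\label{Linv}
L(g_P,h_P)=L(g,h)\quad\text{for } g\perp h\,,\ P\in\Pc\,.
\end{equation}

\subsection{Invariant states}

In an irreducible representation all central elements of $\fG_0$ are scalars, not only those in $\fZ_0$. So we first have to control the elements which can be localized arbitrarily far away. For a double cone $\Oc$, let $\fG(\Oc')$ be the subgroup generated by $\fZ_0$ and all $V(h)$ with $h\perp\Oc$. Put
$$
\fG_\infty\doteq\bigcap_{\Oc}\fG(\Oc')\,.
$$
This group contains $\fZ_0$ and is stable under $\Pc$. It is central by (P1).

\head{Lemma 3}
Every character of the group $\fG_\infty$ whose restriction to $\fZ_0$ is Poincar\'e invariant is itself Poincar\'e invariant.

\pf Let $\psi$ be a diffeomorphism of $\RR^3$ which does not decrease distances. The map $(x_0,\bx)\mapsto(x_0,\psi(\bx))$ preserves spacelike separation. Push-forward of the test functions therefore defines an endomorphism $\gamma_\psi$ of $\fG_0$, which maps $\fZ_0$ into itself.

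Let $w\in\fG_\infty$ and let $R$ be a spatial rotation about the origin. Choose $r$ so large that $w$ is a product of generators with supports in $|\bx|<r$. Letting the angle of rotation depend on $|\bx|$, we find a diffeomorphism $\kappa$ which preserves $|\bx|$, equals $R$ for $|\bx|\le r+1$, and is the identity for $|\bx|\ge r+2$. Let $M\geq1$ bound the derivative of $\kappa^{-1}$. Put $\psi(\bx)\doteq u(|\bx|)\,\bx$, where $u$ is smooth and non-decreasing, with $u=1$ on $[0,r]$ and $u=M$ on $[r+1,\infty)$. The inverses of $\psi$ and $\psi\kappa$ have derivatives of norm at most $1$, so neither $\psi$ nor $\psi\kappa$ decreases distances. By the choice of $r$,
$$
\gamma_\psi(w)=w\,,\qquad\gamma_{\psi\kappa}(w)=\alpha_R(w)\,.
$$
Modulo $\fZ_0$, the element $w$ is also a product of generators with supports in $|\bx|>r+2$, and there the two maps agree. Hence $\alpha_R(w)\in w\fZ_0$.

The Poincar\'e transformations acting trivially on $\fG_\infty/\fZ_0$ thus form a normal subgroup containing the rotations. Such a subgroup is all of $\Pc$. So $\alpha_P(w)w^{-1}\in\fZ_0$ for all $P$. If $\widetilde\zeta$ is a character as in the statement, it follows that $P\mapsto\widetilde\zeta(\alpha_P(w)w^{-1})$ is a homomorphism of $\Pc$ into the circle. It is therefore trivial.\done

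\head{Theorem 3}
A charge is carried by a pure, Poincar\'e invariant state on $\fV$ if and only if it is invariant.

\pf Necessity is clear. Let $\zeta$ be invariant. Extend it from $\fZ_0$ to a character $\widetilde\zeta$ of the abelian group $\fG_\infty$. By Lemma 3 the extension is invariant. Let $\Hc$ be the space of functions $\Psi$ on $\fG_0$ which satisfy $\Psi(wc)=\widetilde\zeta(c)^{-1}\Psi(w)$ for $c\in\fG_\infty$ and are square summable over $\fG_0/\fG_\infty$. Left translation gives a representation $\pi_0$ of $\fG_0$ with $\pi_0(c)=\widetilde\zeta(c)1$. The unitaries $U(P)\Psi\doteq\Psi\circ\alpha_P^{-1}$ implement $\alpha_P$. They fix the unit vector $\Omega$ which is supported on $\fG_\infty$ and has $\Omega(1)=1$.

Let $\Pi_\Oc$ be multiplication by the characteristic function of $\fG(\Oc')$. These projections commute with each other and transform covariantly. Moreover, $\Pi_\Oc$ commutes with $\pi_0(V(h))$ if $h\perp\Oc$. As $\Oc$ increases to $\RR^4$, $\Pi_\Oc$ converges strongly to the projection onto $\Omega$. We will obtain a pure state by assigning the operators $\Pi_\Oc$ to some generators which do not contribute to the charge.

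Let $\chi_0\doteq\exp(-1/u_+-1/u_-)$, with $u_\pm\doteq(1\pm x_0)^2-\bx^2$, in the interior of the double cone $|x_0|+|\bx|\le1$, and $\chi_0\doteq0$ elsewhere. The vector field $(\Delta\chi_0,-\nabla\partial_0\chi_0)$ is smooth, conserved and rotation invariant. It is non-zero and analytic in the interior, so its support is the whole double cone. By dilations and Poincar\'e transformations we obtain, for each double cone $\Oc$ of integer radius, a well defined function $s_\Oc\in\Cc_1$ with support $\Oc$, and $(s_\Oc)_P=s_{P\Oc}$. Sums and products below run over these double cones, and $m_\Oc\doteq m_{s_\Oc}$.

For given $g$, the double cones with $m_\Oc(g)\neq0$ are mutually spacelike subsets of $\supp g$ by Lemma 2. Their volumes are bounded below, so there are only finitely many. Put
$$
g^\flat\doteq g-\sum_\Oc m_\Oc(g)s_\Oc\,,\qquad T(g)\doteq\prod_\Oc V(m_\Oc(g)s_\Oc)\,.
$$
Then $\supp g^\flat\subset\supp g$, and $g^\flat\perp\Oc$ whenever $m_\Oc(g)\ne0$. The map $g\mapsto g^\flat$ is homogeneous, covariant, and additive on spacelike separated functions. By (P1) we have $V(g)=V(g^\flat)T(g)$. For $g\perp h$, again by (P1), the factors of $T(g)$ and $T(h)$ commute with each other and with $V(g^\flat)$ and $V(h^\flat)$. Also $T(g+h)=T(g)T(h)$. Cancelling these factors, we find
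\begin{equation}\label{flat}
\begin{aligned}
z(g^\flat,h^\flat)&=z(g,h) &&\text{if } g\perp h\,,\\
V(g^\flat)V(h^\flat)&=V(g^\flat+h^\flat) &&\text{if } g\bowtie h\,.
\end{aligned}
\end{equation}
Now define
$$
\pi(V(g))\doteq\pi_0(V(g^\flat))\,\exp\Big(i\sum_\Oc m_\Oc(g)\,\Pi_\Oc\Big)\,.
$$
The exponential commutes with $\pi_0(V(ag^\flat))$ for all $a$, and with $\pi_0(V(h^\flat))$ for $h\perp g$. Together with \eqref{flat}, this shows that \eqref{r1} and \eqref{r2} hold and that $z(g,h)$ is represented by $\zeta(z(g,h))1$ for $g\perp h$. So $\pi$ is a representation of $\fV$, and it is covariant with respect to $U$. The state $\omega\doteq\langle\Omega,\pi(\cdot)\Omega\rangle$ is therefore invariant and carries $\zeta$.

Finally, $\pi(V(as_\Oc))=e^{ia\Pi_\Oc}$. Hence $\pi(\fV)''$ contains the projection onto $\Omega$, and $\omega$ is pure.\done

\subsection{Vacuum states}

We use the terminology of \cite[Sec.\ 3]{I}. A \emph{vacuum state} is a pure invariant state in whose GNS representation the Poincar\'e group acts continuously and satisfies the spectrum condition. A state $\omega$ is \emph{strongly regular} if the functions $\omega(V(a_1g_1)\cdots V(a_ng_n))$ are smooth in $a_1,\dots,a_n$ and their derivatives at $0$ are bounded by Schwartz norms of $g_1,\dots,g_n$.

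The idea of mixing the free field with its Hodge dual, separately on each component of a test function, is taken from \cite[Sec.\ 4]{II}. There a component is assigned to one field or the other. Here we keep the free field on all components and add multiples of the dual field. This is what allows us to verify the full relation \eqref{r2}.

For $g\in\Cc_1$, let $N_g$ be the open set of points where $g$ or one of its derivatives is non-zero. We call $g\ne0$ \emph{elementary} if $N_g$ is connected.

\head{Theorem 4}
Let $\phi$ be a bounded real function on $\Cc_1\setminus\{0\}$ with $\phi(ag_P)=\phi(g)$ for $a\neq0$ and $P\in\Pc$. There is a strongly regular vacuum state on $\fV$ whose charge satisfies
$$
\zeta(z(g,h))=e^{\,i(\phi(g)-\phi(h))\,L(g,h)}
$$
for all elementary $g\perp h$. For suitable $\phi$ this charge is non-trivial.

\pf Let $u$ be a bounded, locally constant function on $N_g$, and extend $ug$ by zero. Every derivative of $g$ is $o(|y-x|)$ at a point $x\notin N_g$. By induction, $ug$ is smooth and its derivatives are $u$ times those of $g$. So $ug\in\Cc_1$. In particular, the restrictions $g_n$ of $g$ to the components of $N_g$ are elementary functions.

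Let $A_0$ and $\widetilde A_0$ be the intrinsic potentials of the free electromagnetic field and of its Hodge dual, acting in Fock space with vacuum $\Omega_0$. Their commutators are scalars. By Theorem 2, for $g\perp h$,
$$
[A_0(g),A_0(h)]=[\widetilde A_0(g),\widetilde A_0(h)]=0\,,\qquad[A_0(g),\widetilde A_0(h)]=ic_0\,L(g,h)\,.
$$
The real constant $c_0$ is non-zero, since the mixed commutator does not vanish for linked loops \cite{Ro}, cf.\ \cite[Sec.\ 5]{Link}. Put $\Phi g\doteq c_0^{-1}\sum_n\phi(g_n)\,g_n\in\Cc_1$. The map $\Phi$ is homogeneous, covariant, and additive on functions with disjoint supports. It does not enlarge supports, and the Schwartz norms of $\Phi g$ are bounded by a fixed multiple of those of $g$. Define
$$
\pi(V(g))\doteq\exp i\big(A_0(g)+\widetilde A_0(\Phi g)\big)\,.
$$
For $g\perp h$ the group commutator of two such Weyl operators is
$$
\exp\big(ic_0(L(\Phi g,h)-L(g,\Phi h))\big)\,.
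$$
If $g\bowtie h$, both terms in the exponent vanish by \eqref{Lzero}. So $\pi$ is a representation by Lemma 1, and its charge is as stated.

The state given by $\Omega_0$ is strongly regular, by the bound on $\Phi$ and the temperedness of the free field. It inherits invariance, continuity and the spectrum condition from Fock space. Purity follows by the usual argument. Let $X$ commute with $\pi(\fV)$ on the cyclic subspace of $\Omega_0$, and let $U_0$ denote the translations. For $A\in\fV$ one has
$$
\langle X^*\Omega_0,U_0(x)\pi(A)\Omega_0\rangle=\langle\pi(A^*)\Omega_0,U_0(-x)X\Omega_0\rangle\,.
$$
By the spectrum condition this function of $x$ is constant. So $X\Omega_0$ is translation invariant and hence a multiple of $\Omega_0$.

For the last assertion, take $g\perp h$ with $L(g,h)\neq0$. By dominated convergence, $L(g_m,h_n)\neq0$ for some $m,n$. After a small dilation of $h_n$, if necessary, the two supports have different volumes. The values $\phi(g_m)$ and $\phi(h_n)$ can then be prescribed independently.\done

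Theorems 3 and 4 suggest that every invariant charge might be carried by a vacuum state. This is not so, and the obstruction is already the continuity of the translations.

\head{Theorem 5}
There is an invariant charge which is not carried by any state in whose GNS representation the translations are implemented by a strongly continuous unitary group. In particular, it is not carried by a vacuum state.

\pf Choose $u\perp v$ in $\Cc_1$ with $L(u,v)=1$, whose supports are connected, have different volumes and lie in the unit ball. Loop functions of two linked circles will do. Let $e_1,e_2$ be orthonormal spatial vectors and $0<q<1$. For $k\ge1$, let $u_k,v_k$ be the push-forwards of $u,v$ under $x\mapsto q^k(x+10e_1)$. Choose $a_k>0$ such that
$$
g_*\doteq\sum_k a_ku_k\,,\qquad h_*\doteq\sum_k a_kv_k
$$
converge with all derivatives. Put $y_n\doteq q^{n+1/2}e_2$. For sufficiently small $q$ the following statements hold.
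\begin{itemize}
\item[(a)] The supports of $u_k$ and $v_j$ have different volumes for all $j,k$.
\item[(b)] $u_k\perp(g_*-a_ku_k)$ for all $k$.
\item[(c)] $(g_*)_{y_n}\perp h_*$, and $L((u_k)_{y_n},h_*)$ equals $a_k$ for $k\le n$ and $0$ for $k>n$.
\end{itemize}
Indeed, (a) is clear. The functions $u_k$ and $v_k$ have support in the ball of radius $q^k$ about $10q^ke_1$. For small $q$ these balls lie in mutually spacelike double cones, which gives (b). If $k\le n$, the shift $y_n$ has length at most $q^{1/2}$ relative to the $k$-th ball. It then affects neither these separations nor the separation and linking of $u_k$ and $v_k$. All $u_k$ with $k>n$ are shifted into the double cone of radius $16q^{n+1}$ about $y_n$, which is spacelike to $h_*$. So (c) follows from (P1) and \eqref{Lzero}.

Let $\Sc$ contain one non-zero element of each line $\RR\,(u_k)_P$, where $k\geq1$ and $P\in\Pc$. The \emph{level} $k$ of $s\in\Sc$ is determined by the volume of its support. We put $c_s\doteq\pi/a_k^2$. Extend the summation of finitely supported families to a linear functional $\sum'$ on $\RR^\Sc$. On $\Xc\doteq\RR^\Sc\oplus\Cc_1$ define
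$$
\sigma((m,g),(m',h))\doteq\sideset{}{'}\sum_{s}c_s\big(m_s\,L(s,h)-m'_s\,L(s,g)\big)\,,
$$
and let $\theta(g)\doteq((m_s(g))_s,g)$. If $g\bowtie h$, every term of $\sigma(\theta(g),\theta(h))$ vanishes by Lemma 2 and \eqref{Lzero}. So Lemma 1 gives a charge $\zeta$ with $\zeta(z(g,h))=e^{i\sigma(\theta(g),\theta(h))}$.

We claim that for $g\perp h$ only finitely many terms $m_s(g)L(s,h)$ are non-zero. At each level this follows from Lemma 2 by comparing volumes. A Lorentz matrix has singular values $e^{t},1,1,e^{-t}$. So the support of a function $s$ of level $k$ lies within distance $q^k$ of a straight line. Since the support is connected, its convex hull lies within distance $2q^k$ of it. If $m_s(g)\neq0$, then $s$ therefore has a primitive within distance $3q^k$ of $\supp g$. For large $k$ this primitive is spacelike to $h$, so $L(s,h)=0$. This proves the claim.

Thus $\zeta$ is given by ordinary finite sums. Each term depends only on the line $\RR s$, and the Poincar\'e group permutes the lines of each level. By \eqref{Linv}, $\zeta$ is invariant.

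By (a) and Lemma 2(ii), $m_s(h_*)=0$ for all $s$. By (b) and (c), $\sigma(\theta((g_*)_{y_n}),\theta(h_*))=n\pi$. In the GNS representation of any state carrying $\zeta$, the operator $\lfloor\alpha_{y_n}(V(g_*)),V(h_*)\rfloor$ therefore equals $(-1)^n1$. But $y_n\to0$, so these operators would converge strongly if the translations were continuously implemented.\done

\section{Summary}

We have determined, for arbitrary supports, when two spacelike separated generators of $\fV$ commute. Each test function has to be a boundary in the spacelike complement of the other, and nothing more is needed. For linear fields, all spacelike commutators are given by the linking form and one central element, which vanishes for a single field.

The question raised in \cite{I} has a complete answer: the charges of pure invariant states are exactly the invariant charges, and non-trivial ones occur in strongly regular vacuum states. The states of Theorem 3 are not claimed to be regular, and by Theorem 5 they cannot in general be vacuum states. Theorems 4 and 5 do not amount to a characterization of the charges of vacuum states, and we leave that problem open.

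\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

In this appendix we prove (P1), (P2), Theorem 1(i) and the linking lemma used for Theorem 2. We first move the test functions onto a spacelike surface and then onto two interlaced cubical lattices in it.

For non-empty compact $K\subset\RR^4$ put
$$
\tau_+^K(\bx)\doteq\min_{y\in K}\,(y_0+|\bx-\by|)\,,\qquad\tau_-^K(\bx)\doteq\max_{y\in K}\,(y_0-|\bx-\by|)\,.
$$
A point $x$ is spacelike to $K$ if and only if $\tau_-^K(\bx)<x_0<\tau_+^K(\bx)$. We call the compact set $\widehat K\doteq\{\bx:\tau_+^K(\bx)\le\tau_-^K(\bx)\}$ the \emph{shadow} of $K$. It contains $\pr K$, and it is disjoint from the projection of any set spacelike to $K$. The shadow of a double cone is its projection. If $K_1\perp K_2$, then $\tau_-^{K_1}<\tau_+^{K_2}$ and $\tau_-^{K_2}<\tau_+^{K_1}$ everywhere. Hence $\widehat K_1$ and $\widehat K_2$ are disjoint, and their union is the shadow of $K_1\cup K_2$.

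Let $K^\updownarrow$ be the union of the segments parallel to the time axis whose end points lie in $K$. Spacelike complements meet such lines in intervals, so $K_1\perp K_2$ implies $K_1^\updownarrow\perp K_2^\updownarrow$.

Given a smooth function $\tau$ on $\RR^3$ and $\nu>0$, put $t\doteq x_0-\tau(\bx)$. The \emph{slab} over $X\subset\RR^3$ is $S(X)\doteq\{x:\bx\in X,\ |t|\le\nu\}$. Let $\vartheta$ be a smooth function of $t$ which is $0$ for $t\le-\nu$ and $1$ for $t\ge\nu$. A form $\beta$ on $\RR^3$ lifts to $E\beta\doteq\beta\wedge d\vartheta$. The lift has support in $S(\supp\beta)$ and satisfies $dE\beta=Ed\beta$ and $\overline{E\beta}=\beta$.

Write $g\in\Cc_1$ as $g'\wedge dt+g''$, where $g',g''$ do not contain $dt$, and put $Hg\doteq\int_{-\infty}^tg'-\vartheta\,\overline g$. This is the standard homotopy operator, cf.\ \cite[Prop.\ 4.6]{BoTu}. For $\supp g\subset K$ one has
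\begin{equation}\label{hom}
g=E\overline g+dHg\,,\qquad\supp Hg\subset\big(K\cup S(\pr K)\big)^\updownarrow\,.
\end{equation}

\head{Slab Lemma}
Let $K_1\perp K_2$ be non-empty and compact, let $X_i\subset\RR^3\setminus\widehat K_i$ be compact, and let $\varrho>0$. One can choose $\tau$ and $\nu$ such that\\
(S1) $S(X_i)\perp K_i$ for $i=1,2$;\\
(S2) $S(X)\perp S(Y)$ for all $X,Y\subset\RR^3$ at distance at least $\varrho$.

\pf The function $\tau_0\doteq\frac12(\min_i\tau_+^{K_i}+\max_i\tau_-^{K_i})$ has Lipschitz constant at most $1$. By the preceding inequalities, $\tau_-^{K_i}<\tau_0<\tau_+^{K_i}$ outside $\widehat K_i$. On the compact sets $X_i$ these bounds persist for a fine mollification $\tau$ of $\lambda\tau_0$, if $\lambda<1$ is close to $1$. So (S1) holds for small $\nu$. Since $\tau$ has Lipschitz constant at most $\lambda$, (S2) holds if $2\nu<(1-\lambda)\varrho$.\done

We record a consequence. If $\pr K_1\subset Y_1\subset X_2$ and $\pr K_2\subset Y_2\subset X_1$, and if $Y_1,Y_2$ have distance at least $\varrho$, then
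\begin{equation}\label{sep}
\big(K_1\cup S(Y_1)\big)^\updownarrow\perp\big(K_2\cup S(Y_2)\big)^\updownarrow\,.
\end{equation}
The next statement extends the lemma of the same name in \cite{I} from double cones to compact sets.

\head{Causal Poincar\'e Lemma}
Let $K$ be non-empty and compact, and let $g\in\Cc_1$ with $g\perp K$. Let $\xi$ be a compactly supported one-form on $\RR^3$ with $d\xi=\overline g$. Then $g$ has a primitive $f\perp K$ if and only if $\xi$ is exact on a neighborhood of $\widehat K$.

\pf If $f$ exists, then $\overline f$ vanishes near $\widehat K$, and the closed form $\xi-\overline f$ is exact on $\RR^3$. Conversely, let $g\neq0$ and $\xi=d\varphi$ near $\widehat K$. With a suitable cut-off function $\chi$, the form $\xi'\doteq\xi-d(\chi\varphi)$ vanishes near $\widehat K$. Apply the slab lemma with $K_1=K$, $K_2=\supp g$, $X_1=\pr K_2\cup\supp\xi'$ and $X_2=\emptyset$. By \eqref{hom} and (S1), $Hg+E\xi'$ is a primitive of $g$ which is spacelike to $K$.\done

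Statement (P2) follows, since exactness near two disjoint shadows implies exactness near their union. In the situation of (P1), $\xi$ is closed on a convex neighborhood of $\widehat\Oc$, so $g$ has a primitive $f\perp\Oc$. The interior of a slightly larger double cone is still spacelike to $f$ and contains a primitive of $h$. This proves (P1).

We turn to the lattices. Let $\Lambda$ be the cubical cell complex in $\RR^3$ with vertices $\varepsilon\ZZ^3$, and let $\Lambda'$ be its translate by $\frac{\varepsilon}{2}(1,1,1)$. Chains are finite and real. Squares, cubes and two-chains of $\Lambda$ are denoted by $Q,c,\Sigma$, and those of $\Lambda'$ by $Q',c',\Sigma'$. From now on $\varrho\doteq\varepsilon/100$.

We convolve polyhedral chains with a fixed smooth probability density supported in the ball of radius $\varrho$. This turns a two-chain $\Sigma$ into a one-form $[\Sigma]$ and a one-chain $\gamma$ into a two-form $[\gamma]$, with $d[\Sigma]=[\partial\Sigma]$. Put
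$$
\ell(\Sigma,\Sigma')\doteq\int[\Sigma]\wedge[\partial\Sigma']=\int[\partial\Sigma]\wedge[\Sigma']=L(E[\partial\Sigma],E[\partial\Sigma'])\,.
$$
This is the intersection number of $\Sigma$ with $\partial\Sigma'$, and also that of $\partial\Sigma$ with $\Sigma'$.

\head{Approximation Lemma}
Let $\xi$ be a compactly supported one-form on $\RR^3$. In either lattice there is a two-chain $\Sigma$ such that $d\xi=[\partial\Sigma]+d\beta$ for some one-form $\beta$. Here $\Sigma$ lies within distance $2\varepsilon$ of $\supp\xi$, while $\partial\Sigma$ and $\supp\beta$ lie within distance $3\varepsilon$ of $\supp d\xi$.

\pf For open $U\subset\RR^3$, Poincar\'e duality and de Rham's theorem give an isomorphism $H_c^2(U)\cong H_1(U;\RR)$. It is natural under inclusions, and it takes $[\gamma]$ to $\gamma$ if the closed $\varrho$-neighborhood of the cycle $\gamma$ lies in $U$. Let $Y\subset Y'$ be the unions of the closed cubes meeting $\supp d\xi$ and $\supp\xi$, respectively. These supports lie in the interiors of $Y$ and $Y'$. So $d\xi$ defines a class in $H_1(Y;\RR)$ which vanishes in $H_1(Y';\RR)$. It is represented by a cellular cycle in $Y$ of the form $\partial\Sigma$, with $\Sigma$ in $Y'$. Taking for $U$ the open $3\varepsilon$-neighborhood of $\supp d\xi$ yields $\beta$.\done

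\head{Lattice Lemma}
Let $B(\Sigma,\Sigma')$ be a biadditive map into an abelian group, such that $B(aQ,a'Q')=0$ for disjoint squares $Q,Q'$ and all $a,a'\in\RR$.\\
(i) Suppose that $B(\Sigma,\Sigma')=0$ whenever both chains are cycles. Then $B(\Sigma,\Sigma')=0$ whenever $\partial\Sigma$ does not meet $\Sigma'$ and $\Sigma$ does not meet $\partial\Sigma'$.\\
(ii) Suppose that $B$ is real bilinear and vanishes whenever one of the chains is a cycle. Then $B=\ell\,Z$ for some vector $Z$.

\pf Rescale to $\varepsilon=2$ and label cells by their centers in $\ZZ^3$. Squares $Q$ have two odd coordinates, and squares $Q'$ have one. The remaining points, which we call \emph{special}, have all coordinates odd or all even. They are the centers of the cubes $c$ and $c'$. Squares $Q,Q'$ meet exactly if their centers are neighbors in $\ZZ^3$. In that case $\ell(Q,Q')=\pm1$, and otherwise $\ell(Q,Q')=0$.

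Let $\Gamma$ be the graph obtained from $\ZZ^3$ by deleting the special points. No two special points are neighbors, and each unit square of $\ZZ^3$ has exactly one special corner. Paths can thus be led around special points, so $\Gamma$ is connected. On its oriented edges put
$$
b(Q,Q')\doteq\ell(Q,Q')\,B(Q,Q')\,,\qquad b(Q',Q)\doteq-b(Q,Q')\,.
$$
This does not depend on the orientations of the squares.

(i) Write $\Sigma=\sum_ja_j\Sigma_j$ with integer chains $\Sigma_j$ and rationally independent numbers $a_j$. All cells of $\Sigma_j$ and $\partial\Sigma_j$ occur in $\Sigma$ and $\partial\Sigma$, respectively. Decompose $\Sigma'$ in the same way. Replacing $B$ by $B(a_j\,\cdot\,,a_k'\,\cdot\,)$, we see that it suffices to treat integer chains.

Each unit cube of $\ZZ^3$ has two opposite special corners, the centers of cubes $c$ and $c'$. Its other six corners form a hexagon in $\Gamma$. The edges of this hexagon are exactly the pairs consisting of a face of $c$ and a face of $c'$ which meet. Orient the faces as in $\partial c$ and $\partial c'$. Since $\ell(\partial c,Q')=0=\ell(Q,\partial c')$, the signs $\ell(Q,Q')$ alternate along the hexagon. So the equation $B(\partial c,\partial c')=0$ says that the sum of $b$ around the hexagon vanishes.

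We extend $b$ to all edges of $\ZZ^3$. The six neighbors of a special point $v$ are the vertices of an octahedron. For an edge $xy$ of this octahedron put $b_v(x,y)\doteq b(x,w)+b(w,y)$, where $w\doteq x+y-v$. The sum of $b_v$ around a face is a hexagon sum and hence zero. The surface of the octahedron is simply connected, so $b_v(x,y)=u(y)-u(x)$ for some function $u$ on its vertices. Put $b(v,x)\doteq u(x)$ and $b(x,v)\doteq-u(x)$. The sum of $b$ around every unit square of $\ZZ^3$ is now zero. Hence $b(x,y)=\mu(y)-\mu(x)$ for some function $\mu$ on $\ZZ^3$, and
$$
B(Q,Q')=\ell(Q,Q')\,\big(\mu(Q')-\mu(Q)\big)\quad\text{for all } Q,Q'\,.
$$
For $\Sigma=\sum n_QQ$ and $\Sigma'=\sum n_{Q'}Q'$ this gives
$$
B(\Sigma,\Sigma')=\sum_{Q'}n_{Q'}\,\ell(\Sigma,Q')\,\mu(Q')-\sum_Qn_Q\,\ell(Q,\Sigma')\,\mu(Q)\,.
$$
Under the stated condition every term vanishes.

(ii) A square $Q'$ meets four squares of $\Lambda$. Two consecutive ones are faces of a cube $c$, and no other face of $c$ meets $Q'$. From $B(\partial c,Q')=0$ and $\ell(\partial c,Q')=0$ it follows that $b(Q,Q')$ is the same for both, and hence for all four. The same holds with the lattices interchanged. As $\Gamma$ is connected, $b(Q,Q')$ is a constant $Z$.\done

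To prove Theorem 1(i) we cut small holes into both primitives until they no longer meet. The boundaries of the holes are linked with each other, but the lattice lemma shows that their commutators cancel.

\pf[Proof of Theorem 1(i)] We may assume $g_1,g_2\neq0$. Put $K_i\doteq\supp g_i$ and $\xi_i\doteq\overline{f_i}$. Choose $\eta>0$ such that $\widehat K_1\cup\supp\xi_1$ has distance at least $\eta$ from $\widehat K_2$, and likewise with the indices interchanged. Let $\varepsilon\doteq\eta/100$. The approximation lemma gives $\overline{g_i}=[\partial\Sigma_i]+d\beta_i$, with $\Sigma_1$ in $\Lambda$ and $\Sigma_2$ in $\Lambda'$. Fix a closed ball containing the $\eta$-neighborhoods of the shadows and of the supports of $\xi_1,\xi_2$. Let $X_i$ be the set of its points at distance at least $\eta/10$ from $\widehat K_i$. Choose the slab according to the slab lemma.

For a square $Q$ of either lattice, let $Q^\circ$ be $Q$ shrunk about its center by the factor $3/4$. Extend this operation linearly to chains, and put $r(\Sigma)\doteq E[\partial\Sigma^\circ]$. Distinct shrunk squares of one lattice have distance at least $\varepsilon/8$. By (S2), \eqref{r1} and \eqref{r2}, the map $\Sigma\mapsto V(r(\Sigma))$ is therefore a homomorphism on the two-chains of each lattice.

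The \emph{frames} $Q\setminus Q^\circ$ lie within distance $\varepsilon/8$ of the edges, and the edges of $\Lambda$ and $\Lambda'$ have distance at least $\varepsilon/2$. So frames in different lattices have distance at least $\varepsilon/4$. In particular $r(\Sigma)\perp r(\Sigma')$, and by \eqref{r3}
$$
B(\Sigma,\Sigma')\doteq z(r(\Sigma),r(\Sigma'))
$$
is a biadditive map into $\fZ_0$. It is trivial on multiples of disjoint squares, since these have distance at least $\varepsilon/2$. It is also trivial on pairs of cycles. For if $\partial\Sigma=0$, then $r(\Sigma)$ has the primitive $E[\Sigma^\circ-\Sigma]$, which is supported over the $\varrho$-neighborhood of the frames. So part (i) of the lattice lemma applies to $B$.

Let $\Theta_i$ be the part of $\Sigma_i$ consisting of the squares at distance at least $\eta/4$ from $\widehat K_i$. Put $r_i\doteq r(\Theta_i)$. The boundary $\partial\Theta_1$ lies within distance $\eta/3$ of $\widehat K_1$, while $\Theta_2$ has distance at least $\eta-2\varepsilon$ from $\widehat K_1$. The same holds with the indices interchanged. Hence
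\begin{equation}\label{one}
z(-r_1,-r_2)=B(-\Theta_1,-\Theta_2)=1\,.
\end{equation}

Next we show that
\begin{equation}\label{two}
g_i\bowtie r_j\qquad\text{for } i,j=1,2\,.
\end{equation}
Let $D$ be the union of the shrunk squares of $\Theta_j$, and let $D_\varrho$ be its closed $\varrho$-neighborhood. Then $D_\varrho\subset X_1\cap X_2$, and $r_j$ has the primitive $E[\Theta_j^\circ]$ with support in $S(D_\varrho)$. The open $4\varrho$-neighborhood of $D$ is a disjoint union of convex sets on which $\xi_i$ is closed. Subtracting an exact form from $\xi_i$, we obtain a compactly supported form $\xi_i'$ with $d\xi_i'=\overline{g_i}$ which vanishes within distance $3\varrho$ of $D$. By \eqref{hom}, (S1) and (S2), the primitive $Hg_i+E\xi_i'$ of $g_i$ is spacelike to $S(D_\varrho)$. This proves \eqref{two}.

Finally, $g_i-r_i$ has the primitive $Hg_i+E\big(\beta_i+[\Sigma_i-\Theta_i^\circ]\big)$. Its support lies in $(K_i\cup S(Y_i))^\updownarrow$, where $Y_i$ is the union of the closed $\eta/3$-neighborhood of $\widehat K_i$ and the closed $\varrho$-neighborhood of the frames of $\Theta_i$. The sets $Y_1\subset X_2$ and $Y_2\subset X_1$ have distance at least $\varrho$. By \eqref{sep},
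\begin{equation}\label{three}
(g_1-r_1)\bowtie(g_2-r_2)\,.
\end{equation}
Relation \eqref{two} gives $V(g_i-r_i)=V(g_i)V(-r_i)$, and these two unitaries commute by \eqref{three}. We expand their commutator, using \eqref{r3}, and obtain
$$
1=z(g_1,g_2)\;z(g_1,-r_2)\;z(-r_1,g_2)\;z(-r_1,-r_2)\,.
$$
The last three factors equal $1$ by \eqref{two} and \eqref{one}.\done

It remains to treat bilinear maps. The first step of the following proof is the homology invariance observed in \cite{I} and \cite[Lem.\ 2.1]{Link}.

\head{Linking Lemma}
Let $C$ be a real bilinear map from $\Cc_1\times\Cc_1$ into a vector space, with $C(g,h)=0$ for $g\bowtie h$. There is a vector $Z$ such that $C(g,h)=L(g,h)Z$ for all $g\perp h$.

\pf If $f\perp h$, a partition of unity splits $f$ into finitely many forms supported in double cones spacelike to $h$. By (P1),
\begin{equation}\label{homol}
C(df,h)=C(h,df)=0\quad\text{if } f\perp h\,.
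\end{equation}
Fix non-empty compact sets $K_1\perp K_2$, and let $100\,\varepsilon$ be the distance of their shadows. Let $Y_i$ be the closed $4\varepsilon$-neighborhood of $\widehat K_i$. Choose the slab for $X_1=Y_2$ and $X_2=Y_1$. By (S2), part (ii) of the lattice lemma applies to $C(E[\partial\Sigma],E[\partial\Sigma'])$. So this map equals $\ell(\Sigma,\Sigma')Z_K$ for some vector $Z_K$.

Let $g_i\in\Cc_1$ have support in $K_i$. The approximation lemma and \eqref{hom} give
$$
g_i=E[\partial\Sigma_i]+d(Hg_i+E\beta_i)\,,
$$
with $\Sigma_1$ in $\Lambda$ and $\Sigma_2$ in $\Lambda'$. The forms $E[\partial\Sigma_i]$ and $Hg_i+E\beta_i$ have support in $(K_i\cup S(Y_i))^\updownarrow$, and these two sets are spacelike separated by \eqref{sep}. By \eqref{homol} and \eqref{Lzero}, the exact terms contribute neither to $C$ nor to $L$. Hence
$$
C(g_1,g_2)=\ell(\Sigma_1,\Sigma_2)\,Z_K=L(g_1,g_2)\,Z_K
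$$
for all $g_i$ supported in $K_i$.

To remove the dependence on $K_1,K_2$, fix $h_1\perp h_2$ with $L(h_1,h_2)=1$. Given $g_1\perp g_2$ and a sufficiently large spatial translation $y$, the sets $K_i\doteq\supp g_i\cup\supp(h_i)_y$ are spacelike separated. Therefore
$$
C(g_1,g_2)=L(g_1,g_2)\;C((h_1)_y,(h_2)_y)\,.
$$
The special case $g_i=h_i$ shows that the last factor equals $Z\doteq C(h_1,h_2)$ for large $y$.\done

\end{document}
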